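\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Nearly Maximal Entanglement of Two Mesoscopic Ensembles from Vacuum Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two ensembles of $N$ two-level molecules that share a cavity mode become entangled through the counter-rotating terms of their coupling. The known resonant scheme gives at most one ebit and fails once the thermal occupation reaches $1/2$. We prove that a detuning and a relative phase between the couplings raise the distillable entanglement to $\log_2N-O(\log\log N)$ ebits, at any fixed temperature and in the presence of photon loss. No collective coupling can give more than $\log_2(N+1)$. The Hamiltonian is constant, no measurement is used to create the entanglement, and the time required is logarithmic in $N$. The proof treats the full Dicke model at finite $N$.
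\end{abstract}

\maketitle

A field in its ground state can still act on matter. It exerts forces on conductors \cite{Casimir}, and it can entangle probes that have no direct interaction \cite{Reznik}. Ng and Burnett \cite{NB} showed that the second effect extends to two molecular ensembles in a resonator. Working at resonance and replacing each ensemble by an oscillator, they found entanglement that appears without any manipulation and is still present at a thermal occupation of $0.2$. This raises the question of how much entanglement the vacuum can supply, since the collective spins of $N$ molecules have room for $\log_2(N+1)$ ebits.

In this paper, we show that the same model fills this capacity to leading order. The cavity is tuned far above the molecular transition, and the two ensembles are coupled to nearly orthogonal quadratures of the field. The initial state is then unstable in two directions with almost equal rates, and each direction contributes $\frac12\log_2N$ ebits. The cavity stays close to its vacuum. The result holds for thermal ensembles, and the admissible occupation grows without bound with $N$.

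Large entanglement between two ensembles has been studied in several other settings. An interaction $J_{x_1}J_{x_2}$, of the type obtained by eliminating a bus mode \cite{MS}, gives about $\frac12\log_2N$ ebits \cite{Byrnes}. The same saturation value was found for the two halves of a quenched collective spin \cite{LP}. For unstable quadratic Hamiltonians, the entropy grows at a sum of Lyapunov exponents \cite{BHY}, which is the idea behind using two unstable directions. The work closest to ours is that of Kitzinger {\it et al.} \cite{Kitzinger}. They found, from numerics and a harmonic estimate, that an engineered interaction $J_{+_1}J_{+_2}+J_{-_1}J_{-_2}$ takes pure polarized states close to the maximum. The maximum itself can be approached with adaptive measurements and feedback \cite{Chaudhary}. We know of no earlier proof that a fixed cavity coupling reaches the full $\log_2N$, even at zero temperature, and of no such result for thermal ensembles.

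We consider two ensembles of $N$ molecules each, with level splitting $\omega$ and collective spins $\vec J_1$ and $\vec J_2$. They interact with a mode $a$ of frequency $\omega_0$ according to ($\hbar=1$)
\begin{equation}
H=\omega_0a^\dag a+\sum_{i=1}^2\big[\omega J_{z_i}+2(g_ia^\dag+g_i^*a)J_{x_i}\big],
\label{H}
\end{equation}
where $g_1=g>0$ and $g_2=ge^{i\phi}$. The phase $\phi$ is part of the model of Ref.~\cite{NB}, where it is then set to zero. It also appears in the nonreciprocal Dicke model \cite{CNB}. Photon loss is described by adding $\gamma(a\rho a^\dag-\frac12\{a^\dag a,\rho\})$ to the equation of motion. At $t=0$ the system is in the Gibbs state of the uncoupled Hamiltonian at temperature $T$. We write
\begin{equation}
\nu=2\bar n+1=\coth\frac{\omega}{2k_BT},\qquad \jb=\frac{N}{2\nu}.
\end{equation}
At $T=0$ this state would be stationary in the rotating wave approximation, so all of its evolution is due to the counter-rotating terms.

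Let $\rho$ be the molecular state with the cavity traced out. We use its distillable entanglement $E_D$ and its logarithmic negativity $E_N=\log_2\|\rho^{\rm PT}\|_1$, where PT denotes partial transposition. They satisfy \cite{DW,VW}
\begin{equation}
S(\rho_1)-S(\rho)\le E_D\le E_N,
\label{hash}
\end{equation}
where $S$ is the von Neumann entropy in bits and $\rho_1$ is the state of the first ensemble.

The total spin $j$ of each ensemble is conserved and can be measured locally. The Gibbs state is a direct sum over $j$ of a spin-$j$ thermal state $\tau_j$ times a maximally mixed multiplicity factor, on which collective operators do not act. In $\tau_j$ we have $J_z=-j+n$, where $n$ has a truncated geometric distribution with mean at most $\bar n$. Put $s=j+\frac12=n+\frac12-J_z$. In the Gibbs state, $J_z$ has mean $-\jb$ and variance at most $N/4$, so
\begin{equation}
\langle s\rangle\le\jb+\nu/2,\qquad \langle|s-\jb|\rangle\le(\sqrt N+\nu)/2.
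\label{typ}
\end{equation}
In each sector $\|\rho^{\rm PT}\|_1$ is at most the dimension $2s_1$. Hence every evolution that acts on the molecules only through their collective spins obeys
\begin{equation}
E_N\le\log_2\min\{N+1,\;N/\nu+\nu\}.
\label{ceiling}
\end{equation}

The resonant scheme stays far below this ceiling. Take the harmonic model of Ref.~\cite{NB} with $\omega=\omega_0$, $\phi=\gamma=0$ and $\kappa=2g\sqrt{2N}/\omega<1$, which is its stable range. We normalize the vacuum covariance matrix to the identity. The antisymmetric molecular mode is decoupled and keeps the covariance $\nu$. The covariance of the symmetric mode is the average of those of two normal modes, with frequencies $\Omega_\pm=\omega\sqrt{1\pm\kappa}$. Energy conservation bounds the latter below by $\nu\min\{\Omega_\pm^2/\omega^2,\omega^2/\Omega_\pm^2\}$. The least variance of the symmetric mode is therefore
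\[
\lambda\ge\frac\nu2\Big[1-\kappa+\frac1{1+\kappa}\Big]\ge\frac\nu4 .
\]
Partial transposition exchanges the momenta of the symmetric and antisymmetric modes. This gives $E_N=\max\{0,-\frac12\log_2\nu\lambda\}\le\max\{0,1-\log_2\nu\}$. There is at most one ebit, and none for $\bar n\ge1/2$.

We can now state our main result. Define
\begin{equation}
M=\min\Big\{\frac N{\nu^2},\frac{\omega_0}{\omega}\Big\},\qquad \ep=\frac1{\ln M},
\end{equation}
and choose the coupling, the phase and the time as
\begin{equation}
g^2=\frac{\omega\omega_0}{4\jb},\quad\cos\phi=\ep,\quad
t_*=\frac1{2\omega}\ln\frac{\ep^2M}{\nu}.
\label{choice}
\end{equation}
{\it There is an absolute constant $C$ such that, for all $0\le\gamma\le\omega$, the exact molecular state at time $t_*$ satisfies}
\begin{equation}
E_D\ge\log_2\frac M{\nu^2}-3\log_2\ln M-C,
\label{main}
\end{equation}
{\it provided that $M\ge3$ and the right-hand side is positive.} For $\omega_0\ge N\omega$ and fixed $k_BT/\omega$, Eqs.~(\ref{ceiling}) and (\ref{main}) give
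\begin{equation}
E_D=\log_2N-O(\log\log N),
\end{equation}
and the same holds for $E_N$.

The proof has five steps. We find the classical unstable manifold, approximate the initial state, propagate it along the manifold, bound its Schmidt coefficients, and apply Eq.~(\ref{hash}). The Holstein-Primakoff approximation is not enough for this, because the state spreads far enough to feel the curvature of the manifold. We use instead a WKB phase with a Gaussian amplitude, an idea due to Schubert, Vallejos and Toscano \cite{SVT}.

From here on $\omega=1$, and the symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. The hypothesis says that $\ep^3M/\nu^2>2^C$. By taking $C$ large, we may assume that $\ep$ and $\nu^2/(\ep^3M)$ are smaller than any given absolute constant. In particular $\nu\le\sqrt M$.

By Eq.~(\ref{typ}) and Markov's inequality, both ensembles have $|s_i-\jb|\le\ep\jb$ except with probability $O(M^{-1/2}/\ep)=O(\ep)$. We fix such a sector and put $r_i=s_i/\jb$ and $\tau=\tau_{j_1}\otimes\tau_{j_2}$. Since $\omega_0/k_BT\ge2M/\nu\ge2\sqrt M$, we may replace the initial cavity state by the vacuum at a cost $O(\ep)$ in trace norm. We shall use the scales
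\begin{equation}
w=\sqrt{\nu\jb}\,e^{t},\qquad d=\nu/w,\qquad\eta=2g/\omega_0 .
\end{equation}
Subscripts $0$ and $*$ denote values at $t=0$ and $t=t_*$. Equation~(\ref{choice}) gives $w_*^2=\ep^2M\jb$ and, for $0\le t\le t_*$,
\begin{gather}
\eta w\le\ep,\qquad\nu w^2/\jb^{\,2}\le2\ep^2,\qquad\ep t\le\tfrac12,\nonumber\\
\max\{\eta,1/\jb\}\le d\le1 .
\label{scales}
\end{gather}

The first step is to identify the instability. We regard a state as a function $\Phi(x)$ of the eigenvalues $x=(x_1,x_2)$ of $J_{x_1}$ and $J_{x_2}$, with values in the Fock space of the cavity. With a suitable choice of phases,
\begin{equation}
(J_{z_i}\Phi)(x)=-\frac12\sum_\pm c_i(x_i\pm\tfrac12)\,\Phi(x\pm e_i),
\label{hop}
\end{equation}
where $c_i(y)=\sqrt{s_i^2-y^2}$ and $e_i$ is a unit vector. The rest of $H$ acts at fixed $x$ as
\begin{equation}
\omega_0(a-\alpha)^\dag(a-\alpha)-\jb\,V(q),\qquad q=x/\jb,
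\label{disp}
\end{equation}
with $\alpha(x)=-2(g_1x_1+g_2x_2)/\omega_0$ and $V=q_1^2+q_2^2+2\ep q_1q_2$. We add the constant $s_1+s_2$ to $H$. The corresponding classical Hamiltonian is
\begin{equation}
{\cal H}(q,p)=\sum_i\big(r_i-\ell_i\cos p_i\big)-V(q),
\end{equation}
where $\ell_i=\sqrt{r_i^2-q_i^2}$. Its linearized flow at the origin is $\dot q=Rp$, $\dot p=Qq$, with
\[
R={\rm diag}(r_1,r_2),\qquad
Q=2\begin{pmatrix}1&\ep\\ \ep&1\end{pmatrix}-R^{-1}.
\]
Both matrices are $1+O(\ep)$. The origin is thus hyperbolic, with the expanding plane $p=Bq$, where $B$ is the positive solution of $BRB=Q$. The matrix of rates is $\Lambda=RB=1+O(\ep)$.

Treat $(r_1,r_2,\ep)$ as free parameters near $(1,1,0)$. A hyperbolic equilibrium of a smooth family of flows has a unique local unstable manifold. It is tangent to the expanding subspace and is jointly $C^m$ in position and parameters, for any fixed $m$ \cite{HPS}. Our flow preserves ${\cal H}$ and the symplectic form, and it contracts this manifold to the origin in backward time. Both therefore vanish on it. Hence the manifold is a graph $p=\nabla W(q)$ over a square $|q_i|\le2\delta$, where $\delta<1/4$ is an absolute constant. The symmetry $(q,p)\to(-q,-p)$ makes $W$ even, and
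\begin{gather}
{\cal H}(q,\nabla W)=0,\qquad W=\tfrac12q^TBq+O(|q|^4),\label{HJ}\\
\partial_1\partial_2W=\ep\,\sigma(q),\qquad\tfrac34\le\sigma\le\tfrac32 .\label{twist}
\end{gather}
To obtain Eq.~(\ref{twist}), note that the two spins decouple at $\ep=0$. So $\partial_1\partial_2W$ vanishes there, and the quotient $\sigma$ has uniformly bounded derivatives. At $r_i=1$ we have $B=\sqrt Q$ and $B_{12}=\ep+O(\ep^3)$. The bounds on $\sigma$ follow by continuity once $\delta$ and $\ep$ are small.

The second step is to write $\tau$ as a mixture of broad Gaussians. Consider one spin, and let $h_n$ be the normalized eigenfunctions of $K_0=-\frac s2\partial^2+x^2/2s$, with eigenvalues $n+\frac12$. Extend Eq.~(\ref{hop}) to the whole lattice $j+\mathbb Z$ by setting $c(y)=0$ for $|y|\ge s$. The spectrum of $J_z+s$ then consists of $\frac12,\frac32,\dots,2j+\frac12$ and the additional eigenvalue $s$. For all real $y$ we have $c(y)=s-y^2/2s+O(y^4/s^3)$. Taylor's formula bounds $(J_z+s-K_0)h_n$ at $x$ by a constant times
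\[
\Big(\frac1s+\frac{x^4}{s^3}\Big)|h_n|+\frac{|x|}s|h_n'|+\frac{x^2}s|h_n''|+s|h_n''''|,
\]
where each derivative is maximized over $[x-1,x+1]$. The lattice sum of the squared local maxima of a function $v$ is $\lesssim\|v\|_{L^2}^2+\|v'\|_{L^2}^2$, and
\[
\|x^m\partial^lh_n\|_{L^2}\lesssim(n+1)^{(m+l)/2}s^{(m-l)/2}.
\]
For $n+1\le\sqrt s$, the residual therefore has lattice norm $O((n+1)^2/s)$, and the eigenvalue $n+\frac12$ is simple with gap one. Also, for every $n$, the squared lattice norm of $h_n$ is $1+O(\sqrt{(n+1)/s})$. It follows that the sampled operator $|h_n\rangle\langle h_n|$ is within $O((n+1)/\sqrt s)$, in trace norm, of the projector on $J_z=-j+n$. For larger $n$ this bound is trivial.

Averaging over $n$ shows that $\tau_j$ is within $O(\nu/\sqrt s)=O(M^{-1/4})$ of the sampled thermal state of $K_0$. Now let
\begin{equation}
u_k(x)=\prod_i(\pi\nu s_i)^{-1/4}\exp\Big(-\frac{x_i^2}{2\nu s_i}+ik_ix_i\Big),
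\end{equation}
where the $k_i$ are independent centered normal variables with variances $(\nu-1/\nu)/2s_i$. The average of $|u_k\rangle\langle u_k|$ equals the thermal state of the two oscillators, since both are centered Gaussian states with the same covariances. Denoting this average by a bar, we have on the lattice
\begin{equation}
\big\|\tau-\overline{|u_k\rangle\langle u_k|}\big\|_1\lesssim\ep .
\label{init}
\end{equation}
In estimates at fixed $k$, the hidden constant may contain a fixed power of $1+|k|/d_0$. This factor has bounded moments and so does not affect averages.

The third step is to propagate $u_k$. Let $f_t$ solve $i\partial_tf=Kf$ on $\mathbb R^2$, where
\begin{equation}
K=-\frac\jb2\sum_ir_i\partial_i^2-i(\Lambda x)\cdot\nabla-\frac i2{\rm Tr}\,\Lambda
\end{equation}
and $f_0=e^{-ix^TBx/2\jb}u_k$. As $K$ is quadratic, $f_t$ is a normalized Gaussian. With $\xi=-i\nabla$, its moments are those of the operators
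\begin{align}
x(t)&=\cosh(\Lambda t)\,x+\jb\sinh(\Lambda t)B^{-1}\xi,\nonumber\\
\xi(t)&=e^{-\Lambda^Tt}(\xi-Bx/\jb)
\end{align}
in the state $u_k$. The matrix $\Lambda$ is similar, through $R^{1/2}$, to a symmetric matrix with eigenvalues $1+O(\ep)$, and $\ep t\le\frac12$. Consequently:

(i) The position covariance $\Sigma$ of $f_t$ lies between two constant multiples of $w^2$, and the momentum covariance is $O(d^2)$. Neither depends on $k$.

(ii) The mean position $\bar x$ is $O(w|k|/d_0)$, and the mean momentum is $O(d|k|/d_0)$.

(iii) The Hessian $\Gamma$ of the phase of $f_t$ obeys $\|\Gamma\|\lesssim d/w=\nu/w^2$, because the momentum covariance equals $\Gamma\Sigma\Gamma+\frac14\Sigma^{-1}$.

Fix a smooth function $0\le\chi_0\le1$ that equals one on $[-\delta/2,\delta/2]$ and vanishes outside $[-\delta,\delta]$. Put $\chi=\chi_0(q_1)\chi_0(q_2)$ and $\Theta=\jb\,W(q)$. Our approximate solution is
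\begin{equation}
\Phi_t=e^{i\Theta}F,\qquad F(x)=\chi f_t(x)\,|\alpha(x)\rangle,
\end{equation}
where $|\alpha\rangle$ is a coherent state. The first term of Eq.~(\ref{disp}) annihilates $\Phi_t$. A derivative of order $l$ of $|\alpha(x)\rangle$ has norm $\lesssim\eta^l(1+\eta|x|)^l$. Together with (i)--(iii) and Eq.~(\ref{scales}), this gives, for $l,m\le4$,
\begin{equation}
|x|^m\|\partial^lF(x)\|\lesssim w^md^{\,l}\;w^{-1}e^{-c_0|x-\bar x|^2/w^2},
\label{env}
\end{equation}
with an absolute constant $c_0>0$. The same bound holds for $f_t$ and $\chi f_t$, and also when the derivative is evaluated within unit distance of $x$. The last factor, $w^{-1}e^{-c_0|x-\bar x|^2/w^2}$, has bounded lattice norm. In norm estimates, each power of $x$ therefore costs $w$ and each derivative costs $d$.

Let $F_\pm=\frac12[F(x+e_i)\pm F(x-e_i)]$. Equation~(\ref{hop}) gives
\begin{equation}
e^{-i\Theta}(J_{z_i}+s_i)e^{i\Theta}F=s_iF-A_+F_+-A_-F_-,
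\label{conj}
\end{equation}
where $A_\pm$ are half the sum and half the difference of the two coefficients
\begin{multline*}
c_i(x_i\pm\tfrac12)\,e^{i\Theta(x\pm e_i)-i\Theta(x)}\\
=e^{\pm iW_i}\big[\jb\,\ell_i+\tfrac12(\pm\ell_i'+i\ell_iW_{ii})\big]+O(1/\jb).
\end{multline*}
Here subscripts on $W$ and the prime denote derivatives with respect to $q_i$. By Eq.~(\ref{HJ}),
\begin{align}
A_+&=\jb\,\ell_i\cos W_i+\tfrac i2\Lambda_{ii}+O(|q|^2+1/\jb),\nonumber\\
A_-&=i(\Lambda x)_i+O(\jb|q|^3+|q|+1/\jb).
\label{Apm}
\end{align}
We insert $F_+=F+\frac12\partial_i^2F+O(\partial^4F)$ and $F_-=\partial_iF+O(\partial^3F)$, sum over $i$, and add $-\jb VF$. The terms of order $\jb F$ combine to $\jb\,{\cal H}(q,\nabla W)F$, which vanishes. What remains is $e^{-i\Theta}H\Phi_t=KF+{\cal R}$, where
\begin{align*}
\|{\cal R}(x)\|\lesssim{}&(|q|^2+1/\jb)\|F\|+(\jb|q|^3+|q|+1/\jb)\|\partial F\|\\
&+(\jb|q|^2+1)\|\partial^2F\|+(\jb|q|+1)\|\partial^3F\|\\
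&+\jb\,\|\partial^4F\|.
\end{align*}
Since $wd=\nu$ and $w^2\ge\nu\jb$, Eq.~(\ref{env}) bounds the lattice norm of every term by $O(\nu w^2/\jb^{\,2})$.

The difference $KF-i\partial_tF$ consists of the terms in which $K$ differentiates $|\alpha\rangle$ or $\chi$. Those of the first kind have norm $\lesssim\jb\,d\eta+\jb\eta^2+w\eta\lesssim\eta w$. Those of the second kind have bounded coefficients and are supported on $|q|\ge\delta/2$, so their norm is $\lesssim w^2/\jb^{\,2}$. Finally, $\gamma\|a^\dag aF\|\lesssim\eta w$. Altogether,
\begin{equation}
\big\|(i\partial_t-H+\tfrac i2\gamma a^\dag a)\Phi_t\big\|\lesssim\nu w^2/\jb^{\,2}+\eta w .
\label{resid}
\end{equation}
Because $w\propto e^t$, Eq.~(\ref{scales}) shows that the integral of the right-hand side over $[0,t_*]$ is $O(\ep)$.

At $t=0$, the vector $\Phi_0$ differs from $u_k|0\rangle$ by $O(w_0^4/\jb^{\,3}+w_0^2/\jb^{\,2}+\eta w_0)=O(\ep)$. The three terms come from the quartic part of $\Theta$, the cutoff and the displacement. At $t=t_*$, the vector $\Phi_t$ differs by $O(\eta w_*)=O(\ep)$ from $\psi_k|0\rangle$, where
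\begin{equation}
\psi_k=\chi\,e^{i\Theta}f_{t_*}.
\end{equation}
Its squared norm is $1+O(1/w_*+w_*^2/\jb^{\,2})=1+O(\ep)$. The operator $U=\exp[-(iH+\frac12\gamma a^\dag a)t_*]$ is a contraction. Duhamel's formula with Eqs.~(\ref{init}) and (\ref{resid}) then gives
\begin{equation}
\big\|U(\tau\otimes|0\rangle\langle0|)U^\dag-\tilde\rho\otimes|0\rangle\langle0|\big\|_1\lesssim\ep,
\label{approx}
\end{equation}
where $\tilde\rho=\overline{|\psi_k\rangle\langle\psi_k|}$. The solution of the master equation is the first term in Eq.~(\ref{approx}) plus a positive operator, which describes the histories with at least one lost photon. The trace of that operator is $O(\ep)$, since the total trace is one. The exact molecular state in our sector thus satisfies $\|\rho-\tilde\rho\|_1\lesssim\ep$.

The fourth step is to show that $\psi_k$ has no large Schmidt coefficient. These coefficients are the singular values of the matrix $\psi_k(x_1,x_2)$. Phases that depend on only one variable do not change them. We may therefore replace $\psi_k$ by the entrywise product of $|f_{t_*}|$ and
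\[
Z(x_1,x_2)=\chi\,e^{i\Xi},\qquad\Xi=\Theta+\Gamma_{12}x_1x_2 .
\]
By (iii), $\jb\,|\Gamma_{12}|/\ep\lesssim\nu/(\ep^3M)$, which is small. Equation~(\ref{twist}) then places $\jb\,\partial_{x_1}\partial_{x_2}\Xi$ between $\ep/2$ and $2\ep$.

We bound $Z$ by a lattice form of H\"ormander's argument for oscillatory integrals \cite{Hormander}. Apart from factors $\chi_0\le1$, the entry $(ZZ^\dag)(x_1,x_1')$ is
\[
\sum_{x_2}\chi_0(q_2)^2\,e^{i\Xi(x_1,x_2)-i\Xi(x_1',x_2)} .
\]
The derivative of this phase with respect to $q_2$ is $\ep(x_1-x_1')\vartheta(q_2)$, where $\frac12\le\vartheta\le2$ and $\vartheta$ has bounded derivatives. Poisson summation turns the sum into integrals over $q_2$, each with a prefactor $\jb$ and an added phase $2\pi l\jb q_2$, $l\in\mathbb Z$. For $l=0$, two integrations by parts give $O(\jb/(1+\ep|x_1-x_1'|)^2)$. For $l\ne0$ the total phase has slope at least $\pi|l|\jb$ in magnitude, because $|x_1-x_1'|\le2\delta\jb$. Two integrations by parts then give $O(1/l^2\jb)$. Every row of $ZZ^\dag$ therefore has absolute sum $O(\jb/\ep)$, and $\|Z\|_\infty^2\lesssim\jb/\ep$ in operator norm.

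The Gaussian $|f_{t_*}|$ is a superposition of plane waves $e^{ip\cdot(x-\bar x)}$ with positive weights. Their total weight is $|f_{t_*}(\bar x)|\lesssim1/w_*$. Entrywise multiplication of $Z$ by a plane wave amounts to multiplication by diagonal unitaries on the left and on the right. Hence
\begin{equation}
\|\psi_k\|_\infty^2\lesssim\frac{\jb}{\ep w_*^2}=\frac1{\ep^3M},
\label{schmidt}
\end{equation}
with a constant that does not depend on $k$. By averaging, all eigenvalues of the reduced operator $\tilde\rho_1$ are at most some $\mu=O(1/\ep^3M)$.

The last step is to convert these estimates into entropies. We first reduce the dimension, since $M$ may be much smaller than $N$. Equations~(\ref{env})--(\ref{Apm}), applied to $\chi f_{t_*}$, give
\[
\|(J_{z_i}+s_i)\psi_k\|\lesssim w_*^2/\jb+\nu\lesssim M .
\]
Let $P_i$ project on $J_{z_i}+s_i\le M^2$. Its rank is at most $M^2+1$, and $\|(1-P_i)\psi_k\|\lesssim1/M$. If each party tests its own projector, both succeed with probability $1-O(\ep)$. They are left with a state $\rho'$ for which $\|\rho'-\tilde\rho\|_1\lesssim\ep$.

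Let $\Pi$ project on the eigenvalues of $\rho_1'$ that exceed $2\mu$. Then
\[
{\rm Tr}\,\Pi\rho'_1\le\mu\,{\rm Tr}\,\Pi+O(\ep)\le\tfrac12{\rm Tr}\,\Pi\rho'_1+O(\ep),
\]
so these eigenvalues have total weight $O(\ep)$. Since $\ep\log_2M=O(1)$, it follows that
\begin{equation}
S(\rho'_1)\ge\log_2(\ep^3M)-O(1).
\label{S1}
\end{equation}

For the joint entropy, consider the contraction $X=P_1P_2\langle0|U|0\rangle$. By Eq.~(\ref{approx}), $X\tau X^\dag$ is within $O(\ep)$ of $\rho'$. Rescale the image under $X$ of each eigenvector of $\tau$ to unit length, replacing a zero image by any unit vector in the range of $P_1P_2$. This changes $X\tau X^\dag$ by $1-{\rm Tr}\,X\tau X^\dag=O(\ep)$. The result is a mixture of pure states with the same weights as $\tau$, so its entropy is at most $S(\tau)\le2\log_2[e(\bar n+1)]$. The entropies of two states in dimension $D$ at trace-norm distance $\Delta$ differ by at most $\frac12\Delta\log_2D+1$ \cite{Audenaert}. Here $D\le(M^2+1)^2$, and so
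\begin{equation}
S(\rho')\le2\log_2\nu+O(1).
\label{S12}
\end{equation}

To distill, the parties measure $j_i$ and $P_i$ on each copy, discard the unfavorable outcomes, and treat each remaining sector separately. By Eqs.~(\ref{hash}), (\ref{S1}) and (\ref{S12}), each retained copy yields at least $\log_2(\ep^3M/\nu^2)-O(1)$ ebits. The discarded fraction is $O(\ep)$ and costs $O(\ep\log_2M)=O(1)$ ebits. This proves Eq.~(\ref{main}).

The time $t_*$ is less than $(\ln N)/2\omega$, and the collective coupling $g\sqrt N=\sqrt{\nu\omega\omega_0/2}$ is small compared with $\omega_0$. For $T=0$ and $\omega_0=N\omega$, Eq.~(\ref{choice}) gives $g=\omega/\sqrt2$. Reference~\cite{NB} quotes $g\approx1$~MHz, $N=10^4$ and a photon lifetime of about $1~\mu$s. These values correspond to $\omega\approx1.4$~MHz, $\omega_0\approx14$~GHz, $\gamma<\omega$ and $t_*\approx2~\mu$s. They only indicate the scales involved. We have not evaluated $C$, so Eq.~(\ref{main}) gives no numerical prediction at this $N$.

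Thermal noise, which ends the resonant scheme by $\bar n=1/2$, now has only an additive cost. For $\omega_0\ge N\omega$, Eq.~(\ref{main}) gives
\begin{equation}
E_D\ge\log_2\frac{N}{(2\bar n+1)^4\ln^3N}-C .
\end{equation}
Distillable entanglement is therefore present up to occupations of order $N^{1/4}/(\ln N)^{3/4}$. It is optimal to leading order whenever $\bar n=N^{o(1)}$. We do not claim that the exponent $1/4$ is sharp.

At zero temperature the entanglement can be extracted from a single run. There $k=0$, and $\rho$ is within $O(\ep)$ of the pure state $\psi_0$. A pure state whose squared Schmidt coefficients are all at most $1/D$ can be converted with certainty, by local operations and classical communication, into a maximally entangled state of rank $D$ \cite{Nielsen}. By Eq.~(\ref{schmidt}), one run gives such a state with $D$ of order $M/\ln^3M$ and error $O(1/\ln M)$.

The complex phase in Eq.~(\ref{H}) can be traded for a second mode. The proof uses only that $\alpha(x)$ is linear and that $\omega_0|\alpha|^2=\jb V$. It therefore applies equally to two degenerate modes, to which the ensembles have the real couplings $g(1,0)$ and $g(\cos\phi,\sin\phi)$. It does not apply to one mode with $\phi=0$, where only one direction is unstable. As in Ref.~\cite{NB}, the model contains no diamagnetic term and no decoherence of individual molecules. Our coupling lies above the superradiant threshold, so the natural setting is a Dicke model engineered by Raman transitions \cite{Dimer}. The molecules need only be independently polarized to the degree $1/\nu$, for example by optical pumping, with the cavity initially empty.

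In summary, we have proved that vacuum fluctuations of one cavity mode can generate $\log_2N-O(\log\log N)$ distillable ebits between two ensembles of $N$ molecules. To leading order, this is the most that any collective interaction allows. The bound holds for the full spin dynamics with a constant Hamiltonian, at any fixed temperature and with photon loss. It remains open whether the $\log\log N$ term can be removed, and how much entanglement survives independent dephasing of the molecules.

\end{document}
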